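\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{property}[thm]{Property}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\Pre}{\mathit{Pre}^*}
\newcommand{\CI}{C_{\mathit{Init}}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\nx}{\mathit{next}}
\newcommand{\push}{\mathit{push}}
\newcommand{\pop}{\mathit{pop}}

\begin{document}

\title[The Exact Complexity of Backwards Reachability]{The Exact Complexity of Backwards Reachability for Higher-Order Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hague and Ong proved that the configurations from which an order-$n$ alternating pushdown system can reach a regular set form a regular set, computable in $n$-EXPTIME. The problem is complete for that class, which fixes the height of the tower of exponentials but not its value.

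We determine the value, up to polylogarithmic factors, for every $n\ge2$. It is an iterated Dedekind number $D$ that depends only on how many states can be entered by a pop of each order. An automaton for the predecessor set can be constructed in time $D\cdot(N\log D)^{O(1)}$, where $N$ is the input size. Conversely, every deterministic random-access algorithm needs time $D/(\log D)^2$ on inputs of size $(\log D)^{O(1)}$. It needs time $D/(\log D)^5$ even on systems whose size is polynomial in their number of states. The lower bounds are unconditional.

We also obtain matching bounds for reachability games, for collapsible systems, and for the size of nondeterministic automata accepting the predecessor set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher-Order Pushdown Systems}

A higher-order pushdown system has a finite control and a nested memory. At order one the memory is a stack of symbols, and at order $k$ it is a stack of order-$(k-1)$ stacks whose top element can be copied or discarded. Such systems model programs that pass functions as arguments. In an \emph{alternating} system (APDS), one command may produce several configurations, all of which must succeed. This makes it possible to express games and branching-time properties.

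\subsection{Backwards Reachability}

The backwards reachability problem asks for a finite description of $\Pre(\CI)$, the set of configurations from which a given regular set $\CI$ can be reached. Bouajjani, Esparza and Maler~\cite{BEM} solved it at order one by saturating an automaton for $\CI$. Bouajjani and Meyer~\cite{BM} treated all orders for systems with one control state. Hague and Ong~\cite{HO} proved that $\Pre(\CI)$ is regular and computable in $n$-EXPTIME for every order-$n$ APDS. Broadbent, Carayol, Hague and Serre~\cite{BCHS} extended this to collapsible systems, in polynomial time when the number of states is bounded.

The problem is $n$-EXPTIME-hard~\cite{E,CW}, but the known bounds are far apart. Write $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. With $p$ states, counting the transitions that saturation may add gives the upper bound $\exp_{n-1}(O(p2^p))$. The hardness proofs give $\exp_n(\delta p)$ for some unspecified $\delta>0$. Already at order two, these estimates are not polynomially related.

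\subsection{Our Contribution}

We close this gap. Call a state an \emph{exit of order $k$} if it can be entered on discarding the top element of an order-$k$ stack, either by the system or by the automaton for $\CI$. To the numbers $p_1,\dots,p_n$ of exits we associate a number $D$. At order two,
\[ D=M(p_2)^{p_1}, \]
where the Dedekind number $M(p)$ counts the monotone Boolean functions of $p$ variables. If every $p_k$ equals $p$, then $D$ is the size of the lattice obtained from $\{0,1\}^p$ by passing $n-1$ times to the lattice of monotone self-maps. In that case
\begin{equation}\label{asym}
D=\exp_{n-1}\Bigl((1+o(1))\sqrt{2p/\pi}\;2^p\Bigr).
\end{equation}

We show that backwards reachability takes time $D$, up to factors polynomial in $\log D$ and the input size. Theorem~\ref{upper} gives the algorithm and Theorem~\ref{lower} the lower bound. They match for all positive $p_1,\dots,p_n$ with $D$ large. So the dependence of our algorithm on $D$ cannot be improved even to $D^{0.99}$.

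The main work lies in the lower bound. The usual reductions store a bit in two exits, one for the bit and one for its negation. We cannot afford this, because already at order two a single extra exit of order $n$ raises $D$ almost to its square. Instead we make the system count through a $1/(\log D)^{O(1)}$ fraction of all the behaviours that a stack can have. Negation is recovered from cardinalities. Working memory is borrowed from one part of the counter while another part is examined. The values of the counter then serve as time stamps in a simulation of a random-access machine.

\subsection{Related Work}

\subsubsection{Higher-Order Pushdown Games}
Winning regions are effectively regular even for parity games on higher-order and collapsible systems~\cite{CHMOS,BCHMOS}. Engelfriet~\cite{E} showed that alternating order-$n$ pushdown automata accept exactly $\bigcup_d\mathrm{DTIME}(\exp_n(dm))$, where $m$ is the input length. Cachat and Walukiewicz~\cite{CW} deduced the hardness of reachability games and gave a direct proof using nested counters. We use a variant of such counters, but only as auxiliary memory. Counting exits separately from other states goes back to recursive state machines~\cite{Alur}.

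\subsubsection{Finite Models}
Finite models of higher-order recursion, in particular models of monotone functions, are a standard tool~\cite{Aehlig,SW,HMM}. Our upper bound transfers this idea to stores and combines it with tabulation in the style of Cook~\cite{Cook}. What is added there is the accounting that makes the time nearly linear in $D$. In the lower bound we define lattice elements as joins of step functions, as in Plotkin~\cite{Plotkin}. We certify non-membership by counting, as Immerman~\cite{Imm} and Szelepcs\'enyi~\cite{Sze} do.

\subsubsection{Unconditional Lower Bounds}
Diagonalisation has given explicit time lower bounds for pebble games~\cite{AIK}, and recently for order-one pushdown reachability on Turing machines~\cite{BMaj}. Simulating a machine by recursion on a higher-order counter appears in the work of Jones~\cite{Jones}. The simulation of mutable memory by immutable trees is classical; see Pippenger~\cite{Pip}. We are not aware of earlier bounds at any order $n\ge2$ that match even up to a polynomial.

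\subsection{Document Structure}

Section~\ref{prelim} defines the systems, the automata and the number $D$. Sections~\ref{secupper} and~\ref{seclower} prove the upper and lower bounds. Section~\ref{apps} treats automaton size, games and collapse, and Section~\ref{concl} concludes. The appendices contain the deferred proofs.

\section{Preliminaries}\label{prelim}

The order $n\ge2$ is fixed, and implicit constants may depend on it. Logarithms are to base two. Time is measured on a deterministic random-access machine (RAM) with addition, subtraction and logarithmic cost~\cite{CR}. Using a word RAM with words of length $(\log D)^{O(1)}$ would change only the powers of $\log D$ in our results.

\subsection{Alternating Higher-Order Pushdown Systems}

We use the model of~\cite{HO}. A $0$-store is a symbol of a finite alphabet $\Sigma$, and a $1$-store is a finite sequence of symbols. For $k\ge2$, a $k$-store is a non-empty finite sequence of $(k-1)$-stores. The top is on the left. The operation $\push_w$ replaces the top symbol by the word $w$, and $\pop_1=\push_\varepsilon$. For $2\le k\le n$, the operation $\push_k$ duplicates the first element of the top $k$-store. The operation $\pop_k$ deletes that element, and is undefined if it is the only one.

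\begin{defi}
An \emph{order-$n$ APDS} has a finite set $\mathcal P$ of control states and finitely many commands $(q,a,OP)$, where $q\in\mathcal P$, $a\in\Sigma$, and $OP$ is a finite set of pairs (operation, control state). The command applies to a configuration $\conf{q,\gamma}$ whose $n$-store $\gamma$ has top symbol $a$. It yields the set that contains, for each $(o,q')\in OP$, the configuration $\conf{q',o(\gamma)}$, or the \emph{undefined configuration} $\conf{q,\triangledown}$ if $o(\gamma)$ is undefined.

The set $\Pre(\CI)$ is the least superset $C$ of $\CI$ that contains every configuration from which some command yields a subset of $C$.
\end{defi}

Since $OP$ may be empty, $\Pre(\emptyset)$ need not be empty.

\subsection{$n$-Store Multi-Automata}

We present all the automata of one order as a single transition graph, so that a label is given by its initial state.

\begin{defi}
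An \emph{$n$-store multi-automaton} has disjoint finite sets of states of orders $1,\dots,n$, some of them final. A transition of order $k$ has the form $u\xrightarrow{v}U$. Here $u$ is a state of order $k$ and $U$ is a set of such states. The label $v$ is a state of order $k-1$, or a symbol if $k=1$.

A symbol accepts only itself. A state accepts the empty sequence if it is final. It accepts $\gamma s$ if it has a transition $u\xrightarrow{v}U$ such that $v$ accepts $\gamma$ and every member of $U$ accepts $s$.

Each $q\in\mathcal P$ has an initial state $\iota_q$ of order $n$, and $\conf{q,\gamma}$ is accepted if $\iota_q$ accepts $\gamma$. The automaton also lists the undefined configurations that it accepts. It is \emph{nondeterministic} if every $U$ is a singleton.
\end{defi}

The nondeterministic automata correspond to the nested store automata of~\cite{BM}. In~\cite{HO}, initial states of order at least two are non-final. This can be arranged by copying them.

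\subsection{Exits and Profiles}

An \emph{instance} consists of an APDS and an automaton $A_0$ accepting $\CI$. Its total size is $N$.

\begin{defi}
The \emph{exits of order $k$} of an instance are
\begin{enumerate}[(1)]
\item the control states $r$ such that $(\pop_k,r)$ occurs in a command, and
\item the order-$k$ states of $A_0$ that occur in the set $U$ of some transition.
\end{enumerate}
For $k\ge2$, a state in (1) is counted twice if it occurs both in a command from a state $q$ with $\conf{q,\triangledown}\in\CI$ and in a command from a state without this property. A tuple $(p_1,\dots,p_n)$ of positive integers is a \emph{profile} of the instance if there are at most $p_k$ exits of order $k$, for each $k$.
\end{defi}

Fix a profile, put $p=\max_kp_k$, and let $R_k$ be a set of size $p_k$. For $k=n,\dots,1$ define
\[
K_k=E_{k+1}\times\dots\times E_n,\qquad J_k=R_k\times K_k,\qquad E_k=\{\text{upsets of }J_k\}.
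\]
An upset is an upward-closed subset. We order $E_k$ by inclusion and $K_k$ componentwise, and $(r,f)\le(r',f')$ means $r=r'$ and $f\le f'$. The set $K_n$ is a single point, so $E_n$ is the powerset of $R_n$. We put
\[ D=|E_1|,\qquad \lambda=|J_1|. \]
Each of $J_1,\dots,J_n$ and $E_2,\dots,E_n$ has at most $\lambda$ elements.

\begin{lem}\label{size}
$\log D\le\lambda\le(\log D)^{1+o(1)}$ as $D\to\infty$, uniformly over all profiles. For the profile $(p,\dots,p)$, estimate~\eqref{asym} holds.
\end{lem}
\begin{proof}
See Appendix~\ref{appsize}.
\end{proof}

Both bounds will enumerate upsets in the following way.

\begin{lem}\label{succ}
Let $j_1,\dots,j_\mu$ list a finite poset so that each element comes after all strictly larger ones. Order the upsets lexicographically by their characteristic vectors. If $U$ is not the whole poset, its successor is
\[ (U\cap\{j_1,\dots,j_{a-1}\})\cup\{j_a\}, \]
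where $a$ is the greatest index such that $j_a\notin U$ and all elements strictly above $j_a$ lie in $U$.
\end{lem}
\begin{proof}
The displayed set is an upset that comes after $U$. If a later upset first differs from $U$ at index $b$, then $j_b\notin U$ and all elements strictly above $j_b$ lie in $U$. Hence $b\le a$, and the displayed set is the least later upset.
\end{proof}

\section{Backwards Reachability: The Upper Bound}\label{secupper}

\begin{thm}\label{upper}
Given an instance of size $N$ with profile $(p_1,\dots,p_n)$, an $n$-store multi-automaton $A_*$ accepting $\Pre(\CI)$ can be constructed in time $D\cdot(N\log D)^{O(1)}$. It has at most $N(\log D)^{1+o(1)}$ states.
\end{thm}

We describe each part of a store by an element of some $E_k$. We then compute a table of the winning descriptions, and read $A_*$ off the table.

\subsection{Example}

Let $n=2$, $R_1=\{r\}$, $R_2=\{x,y\}$ and $\CI=\emptyset$. Suppose that the commands from $r$ are
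\[ (r,a,\{(\pop_2,x)\}),\quad (r,a,\{(\pop_1,r)\}),\quad (r,b,\{(\pop_2,y),(\pop_1,r)\}). \]
Consider a $1$-store $w$ lying on a $2$-store $s$. Whether $r$ wins depends on $s$ only through which of $x$ and $y$ win on $s$. Thus $w$ determines a monotone Boolean function $F_w(x,y)$, which is an element of $E_1$. We have $F_\varepsilon=0$, $F_{aw}=x\vee F_w$ and $F_{bw}=y\wedge F_w$. Whatever the commands, at most $M(2)=6$ functions can arise.

\subsection{Preliminaries}\label{normal}

We first merge the system with $A_0$. Append a marker $\bot$ to every $1$-store, and let $\Gamma=\Sigma\cup\{\bot\}$. Every $n$-store now decomposes uniquely as
\[ a:s_1:\dots:s_n. \]
Here $a$ is the top symbol, and $s_k$ is the possibly empty sequence that follows the first element of the top $k$-store.

The merged system has a set of states $Q$, sets $F_k\subseteq R_k\subseteq Q$, and a positive Boolean formula $\varphi(q,a)$ for each $q\in Q$ and $a\in\Gamma$. At the store $a:s_1:\dots:s_n$, the atoms of these formulas act as follows.
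\begin{enumerate}[$\bullet$]
\item $\m{go}(q',b)$ leads to $\conf{q',b:s_1:\dots:s_n}$.
\item $\m{pop}_k(r)$, where $r\in R_k$, leads to $\conf{r,s_k:s_{k+1}:\dots:s_n}$ if $s_k\neq\varepsilon$. If $s_k=\varepsilon$, it is true exactly when $r\in F_k$.
\item $\m{push}_k(c,q',b)$ enters $q'$, replaces $s_k$ by $(c:s_1:\dots:s_{k-1})s_k$, and replaces $a$ by $b$.
\end{enumerate}
Let $\Win$ be the least set of configurations that contains a configuration whenever its formula is true, each atom being read as ``leads into $\Win$''.

The set $Q$ contains the control states and the states of $A_0$. Using fresh states that are not exits, we may assume that $|w|\le2$ in every $\push_w$. On top symbol $a$, the pairs $(\push_b,q')$, $(\push_{bc},q')$, $(\push_k,q')$ and $(\pop_k,r)$ become the atoms $\m{go}(q',b)$, $\m{push}_1(c,q',b)$, $\m{push}_k(a,q',a)$ and $\m{pop}_k(r)$. There is one exception. If $k\ge2$ and the command starts in a state $q$ with $\conf{q,\triangledown}\in\CI$, we use $\m{pop}_k(\tilde r)$, where $\tilde r\in F_k$ is a new state with $\varphi(\tilde r,a)=\m{go}(r,a)$.

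For a control state $q$, the formula $\varphi(q,a)$ is the disjunction of $\m{go}(\iota_q,a)$ and, for each command $(q,a,OP)$, the conjunction of its atoms. For a state $u$ of $A_0$ of order $k$, we set
\[
\varphi(u,a)=\bigvee_{u\xrightarrow{v}U}\Bigl(\m{go}(v,a)\wedge\bigwedge_{r\in U}\m{pop}_k(r)\Bigr)\ \ (k\ge2),\qquad
\varphi(u,a)=\bigvee_{u\xrightarrow{a}U}\ \bigwedge_{r\in U}\m{pop}_1(r)\ \ (k=1),
\]
except that for $k=1$ the formula $\varphi(u,\bot)$ is true exactly when $u$ is final. For $k\ge2$, the final exits of $A_0$ of order $k$ are also put in $F_k$. We let $F_1=\emptyset$, and pad $R_k$ to size $p_k$ with dummy states.

By induction on the store, a state of $A_0$ of order $k$ wins exactly when it accepts the top $k$-store. Hence a defined configuration lies in $\Pre(\CI)$ exactly when its marked version lies in $\Win$.

\subsection{Constructing the Table}

A \emph{table} is a map $V:Q\times\Gamma\times E_1\times\dots\times E_n\to\{0,1\}$. It is \emph{monotone} if it is monotone in its last $n$ arguments $e=(e_1,\dots,e_n)$. Let $\nx^V_k(c,e)\in E_k$ be the upward closure of
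\[ \{(r,f)\in J_k \mid V(r,c,e_1,\dots,e_k,f)=1\}. \]
This depends only on $c$ and $e_1,\dots,e_k$. If $V$ is monotone, the displayed set is already an upset.

\begin{defi}
The entry $\Phi(V)(q,a,e)$ is the value of $\varphi(q,a)$ when atoms are evaluated by
\begin{align*}
\m{go}(q',b)&\mapsto V(q',b,e),\\
\m{pop}_k(r)&\mapsto [\,(r,e_{k+1},\dots,e_n)\in e_k\,],\\
\m{push}_k(c,q',b)&\mapsto V(q',b,e_1,\dots,e_{k-1},\nx_k^V(c,e),e_{k+1},\dots,e_n).
\end{align*}
\end{defi}

The operator $\Phi$ maps monotone tables to monotone tables. Moreover,
\begin{equation}\label{mono}
V\le V'\ \text{ implies }\ \Phi(V)\le\Phi(V'),\quad\text{provided that $V$ or $V'$ is monotone.}
\end{equation}
Indeed $\nx^V_k\subseteq\nx^{V'}_k$, and this argument can be enlarged in whichever table is monotone. So iterating $\Phi$ from the zero table gives a monotone fixed point $W$. By~\eqref{mono}, we have $W\le V$ for every table $V$ with $\Phi(V)\le V$, whether or not $V$ is monotone.

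The \emph{type} $\tau_k(s)\in E_k$ of a sequence $s$ of $(k-1)$-stores is defined by $\tau_k(\varepsilon)=F_k\times K_k$ and
\[ \tau_k\bigl((c:s_1:\dots:s_{k-1})s_k\bigr)=\nx^W_k\bigl(c,\tau_1(s_1),\dots,\tau_k(s_k)\bigr). \]

\begin{property}\label{types}
$\conf{q,a:s_1:\dots:s_n}\in\Win$ iff $W(q,a,\tau_1(s_1),\dots,\tau_n(s_n))=1$.
\end{property}
\begin{proof}
See Appendix~\ref{appsound}.
\end{proof}

\begin{property}\label{time}
The table $W$ can be computed in time $D\cdot(N\lambda)^{O(1)}$.
\end{property}
\begin{proof}
List $E_n,\dots,E_1$ using Lemma~\ref{succ}. A table has $D\cdot(N\lambda)^{O(1)}$ entries. We keep them in a balanced search tree indexed by bit vectors.

Start with $V=0$ and with all entries on a worklist. Repeatedly remove an entry $x$. If $V(x)=0$, evaluate $\Phi(V)(x)$, and register $x$, without duplicates, at every entry that was consulted. If the result is $1$, set $V(x)=1$ and put all entries registered at $x$ on the worklist.

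By~\eqref{mono}, $V\le W$ holds throughout. When the worklist is empty we have $\Phi(V)\le V$, and therefore $V=W$.

To bound the time, fix $x$ and one atom of its formula. A $\m{go}$ atom consults one fixed entry. A $\m{push}_k$ atom consults $|J_k|$ fixed entries to find $\nx^V_k$, and then one entry determined by $\nx^V_k$. This set only grows, so it takes at most $|J_k|+1$ values during the whole computation. Hence each atom of $x$ consults at most $2\lambda+1$ different entries in total. Each entry changes at most once. So $x$ is evaluated $(N\lambda)^{O(1)}$ times, each time at cost $(N\lambda)^{O(1)}$.
\end{proof}

\subsection{Constructing the Automaton $A_*$}

The order-$k$ states of $A_*$ are the pairs $(q,f)\in Q\times K_k$. Thus every $e\in E_k$ is a set of order-$k$ states.
\begin{enumerate}[$\bullet$]
\item For $k\ge2$ and each $e\in E_k$, there is a transition from $(q,f)$ to $e$ labelled by the order-$(k-1)$ state $(q,e,f)$. The state $(q,f)$ is final if $q\in F_k$.
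\item For $k=1$, there is a transition $(q,f)\xrightarrow{a}e$ whenever $a\in\Sigma$ and $W(q,a,e,f)=1$. The state $(q,f)$ is final if $W(q,\bot,\emptyset,f)=1$.
\end{enumerate}
The initial state for $q$ is $q$ itself, at order $n$. The undefined configurations accepted are those accepted by $A_0$.

\begin{proof}[Proof of Theorem~\ref{upper}]
We claim that, for a $k$-store with marked version $a:s_1:\dots:s_k$,
\begin{equation}\label{acc}
(q,f)\text{ accepts the store}\iff W(q,a,\tau_1(s_1),\dots,\tau_k(s_k),f)=1.
\end{equation}
We use induction on $k$ and then on the length of the store. For the empty $1$-store, the claim is the definition of the final states. Otherwise, the induction hypothesis and the definition of $\tau_k$ show that $(r,f')\in J_k$ accepts $s_k$ iff $(r,f')\in\tau_k(s_k)$. So $(q,f)$ accepts the store iff
\[ W(q,a,\tau_1(s_1),\dots,\tau_{k-1}(s_{k-1}),e,f)=1\quad\text{for some }e\subseteq\tau_k(s_k). \]
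Since $W$ is monotone, this gives~\eqref{acc}. By Property~\ref{types}, $A_*$ accepts $\Pre(\CI)$.

The time bound follows from Property~\ref{time} and Lemma~\ref{size}. Finally, $|Q|=O(N+p_1+\log\lambda)$, because $p_k\le\log\lambda$ for $k\ge2$. As $p_1|K_1|=\lambda$, the number of states is $O(\lambda(N+\log\lambda))$.
\end{proof}

\section{Backwards Reachability: The Lower Bound}\label{seclower}

The lower bound holds already for a single configuration and the empty target.

\begin{thm}\label{lower}
There is a constant $C_n$ with the following property. Let $\mathcal A$ be a deterministic RAM that decides whether a given configuration $\conf{q,[\cdots[a]\cdots]}$ of an order-$n$ APDS lies in $\Pre(\emptyset)$. Then the following hold for all but finitely many profiles.
\begin{enumerate}[(1)]
\item There is an instance with that profile, with $p+2$ control states and size $(\log D)^{O(1)}$, on which $\mathcal A$ takes time at least $D/(\log D)^2$.
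\item If every $p_k\ge C_n$, there is an instance with that profile, with $p+2$ control states and size $p^{O(1)}$, on which $\mathcal A$ takes time at least $D/(\log D)^5$.
\end{enumerate}
\end{thm}

We introduce a notation for programming with types. We then reduce the theorem to the construction of a long counter, and construct one for each part of the theorem. From now on $R_k=\{0,\dots,p_k-1\}$.

\subsection{Programs}

A \emph{valuation} gives values $\rho_k\in E_k$ to $n$ \emph{registers}. \emph{Row} $r$ of $\rho_k$ is its intersection with $\{r\}\times K_k$.

\begin{defi}
A \emph{program} is a finite system of equations $X=\psi_X$, one for each \emph{procedure} $X$, where
\[ \psi::=X\mid\m{true}\mid\m{false}\mid\psi\wedge\psi\mid\psi\vee\psi\mid\m{ask}_k(r)\mid[\rho_k:=c]\psi. \]
Here $r\in R_k$, and $c=(c_r)_{r\in R_k}$ is a family of procedures, called a \emph{closure}.

A \emph{solution} assigns a monotone predicate on valuations to each procedure so that all equations hold. The formula $\m{ask}_k(r)$ is true if $(r,\rho_{k+1},\dots,\rho_n)\in\rho_k$. The formula $[\rho_k:=c]\psi$ is true if $\psi$ is true after $\rho_k$ has been replaced by
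\[ \{(r,f)\in J_k\mid c_r\text{ is true at }(\rho_1,\dots,\rho_k,f)\}. \]
\end{defi}

An assignment changes only one register. It leaves row $r$ of that register unchanged if $c_r=\m{ask}_k(r)$. The two sides of a conjunction are evaluated at the same valuation, so a test may overwrite registers without affecting the computation that it guards. All claims about the programs below hold in every solution, because they are proved by well-founded induction from the equations.

\begin{lem}\label{compile}
From a program one can compute in polynomial time an order-$n$ APDS with the given profile and with control states $0,\dots,p-1,\m{run},\m{copy}$, such that the predicates $W(\m{run},X,\cdot)$ for the target $\emptyset$ form a solution.
\end{lem}
\begin{proof}
By naming subformulas, we may assume that each right-hand side is a conjunction or disjunction of procedures, a formula $\m{ask}_k(r)$, or an assignment followed by a procedure. The symbols are the procedures, together with a symbol $\hat X$ for each assignment $X$.

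If $X=\bigvee_iY_i$, we add the commands $(\m{run},X,\{(\push_{Y_i},\m{run})\})$. If $X=\bigwedge_iY_i$, we add one command containing all these pairs. If $X=\m{ask}_k(r)$, we add $(\m{run},X,\{(\pop_k,r)\})$.

Now let $X=[\rho_k:=c]Y$. We add $(r,\hat X,\{(\push_{c_r},\m{run})\})$ for each $r\in R_k$. If $k=1$, we also add $(\m{run},X,\{(\push_{Y\hat X},\m{run})\})$. If $k\ge2$, we add instead
\[
(\m{run},X,\{(\push_{\hat X},\m{copy})\}),\quad(\m{copy},\hat X,\{(\push_k,\m{run})\}),\quad(\m{run},\hat X,\{(\push_Y,\m{run})\}).
\]
In both cases $\nx^W_k(\hat X,\rho)$ is the value assigned by the closure. Hence $W=\Phi(W)$ gives the equations of the program.
\end{proof}

\subsection{Clocks}

\begin{defi}
A \emph{clock of length $T$} is a program with order-one closures $\m{Top}$ and $\m{Dec}$ and procedures $\m{Zero}$ and $\m{Pos}$, together with values $\kappa_0,\dots,\kappa_{T-1}\in E_1$. In every solution, and for all $\rho_2,\dots,\rho_n$, we require that:
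\begin{enumerate}[(1)]
\item $\m{Top}$ sets $\rho_1$ to $\kappa_{T-1}$, whatever its previous value;
\item if $\rho_1=\kappa_t$, then $\m{Dec}$ sets $\rho_1$ to $\kappa_{(t-1)\bmod T}$;
\item if $\rho_1=\kappa_t$, then $\m{Zero}$ is true iff $t=0$, and $\m{Pos}$ is true iff $t>0$.
\end{enumerate}
\end{defi}

Register $\rho_1$ has room for only one value $\kappa_t$, and a clock offers no arithmetic. We therefore simulate a machine whose only data are time stamps.

A \emph{history machine} has variables $x_1,\dots,x_g$, initially $0$, and a finite list of labelled instructions. Write $x_i(t)$ and $\ell(t)$ for the value of $x_i$ and the current label at time $t$. The step from $t$ to $t+1$ either branches on whether some $x_i$ is $0$, or executes one of
\[ x_i:=x_j,\qquad x_i:=\m{now},\qquad x_i:=x_j@x_k. \]
These set $x_i(t+1)$ to $x_j(t)$, to $t+1$, and to $x_j(x_k(t))$ respectively. Thus $x_i(t)\le t$ always. Two labels, \emph{accept} and \emph{reject}, loop forever.

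\begin{lem}\label{history}
From a RAM $\mathcal M$ and an input $x$, one can compute a history machine in polynomial time with the following property. If $\mathcal M$ halts on $x$ in time $t$, the history machine reaches the same verdict within $O(t+|x|)$ steps, where the constant depends on $\mathcal M$.
\end{lem}
\begin{proof}
See Appendix~\ref{apphistory}.
\end{proof}

\begin{lem}\label{simulate}
From a clock of length $T$ and a history machine, one can compute in polynomial time a program with a procedure $\m{Main}$ that is true, at every valuation, iff $\ell(T-1)$ is \emph{accept}.
\end{lem}
\begin{proof}
Write $[c]$ for $[\rho_1:=c]$, and $\m{Val}_i$ for the closure $(\m{Val}_{i,r})_{r\in R_1}$. Add to the clock the equations $\m{Main}=[\m{Top}]\m{At}_{\mathit{accept}}$ and
\begin{align*}
\m{At}_\ell&=(\m{Zero}\wedge\text{``$\ell$ is the first label''})\vee\Bigl(\m{Pos}\wedge[\m{Dec}]\bigvee_{\ell'}(\m{At}_{\ell'}\wedge\m{Goes}_{\ell',\ell})\Bigr),\\
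\m{Val}_{i,r}&=(\m{Zero}\wedge\m{ask}_1(r))\vee\Bigl(\m{Pos}\wedge\bigvee_\ell\bigl(([\m{Dec}]\m{At}_\ell)\wedge\m{New}_{\ell,i,r}\bigr)\Bigr).
\end{align*}
If $\ell'$ is not a branch, $\m{Goes}_{\ell',\ell}$ is the constant saying whether $\ell$ follows $\ell'$. If $\ell'$ branches on $x_i$, it is the disjunction of those of $[\m{Val}_i]\m{Zero}$ and $[\m{Val}_i]\m{Pos}$ whose outcome leads to $\ell$. Finally,
\[
\m{New}_{\ell,i,r}=\begin{cases}
\m{ask}_1(r)&\text{if $\ell$ is }x_i:=\m{now},\\
[\m{Dec}]\m{Val}_{j,r}&\text{if $\ell$ is }x_i:=x_j,\\
[\m{Dec}][\m{Val}_k]\m{Val}_{j,r}&\text{if $\ell$ is }x_i:=x_j@x_k,\\
[\m{Dec}]\m{Val}_{i,r}&\text{if $\ell$ does not assign }x_i.
\end{cases}
\]
Suppose $\rho_1=\kappa_t$. We claim that, for all $\rho_2,\dots,\rho_n$, the procedure $\m{At}_\ell$ is true iff $\ell(t)=\ell$, and $\m{Val}_{i,r}$ is true iff $(r,\rho_2,\dots,\rho_n)\in\kappa_{x_i(t)}$. The second statement says that $[\m{Val}_i]$ replaces $\kappa_t$ by $\kappa_{x_i(t)}$.

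For $t=0$ the claim holds because $x_i(0)=0$. For $t>0$, the equations describe the step from $t-1$ to $t$. They call $\m{At}$ and $\m{Val}$ only at the times $t-1$ and $x_k(t-1)\le t-1$. The claim follows by induction on $t$.
\end{proof}

\begin{prop}\label{diag}
For each $\mathcal A$ as in Theorem~\ref{lower} there is a constant $b$ with the following property. If a profile has a clock of length $T$ and size $\sigma$, then $\mathcal A$ takes time at least $T/b-\sigma^b$ on some instance with that profile, with $p+2$ control states and size polynomial in $\sigma$.
\end{prop}
\begin{proof}
We regard the profile, written in unary, as part of a clock program. Let $x$ consist of a clock program and the code of a RAM $\mathcal M'$. Apply Lemma~\ref{history} to $\mathcal M'$ and the input $x$, and then apply Lemmas~\ref{simulate} and~\ref{compile}. This gives, in polynomial time, an APDS. Let $I(x)$ be this APDS with the configuration $\conf{\m{run},[\cdots[\m{Main}]\cdots]}$. By Property~\ref{types}, $I(x)$ is a positive instance iff the history machine accepts within $T-1$ steps.

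Let $\mathcal M$ be the RAM that, on input $x$, builds $I(x)$, runs $\mathcal A$ on it, and returns the opposite answer. Now take $x$ to consist of the given clock and the code of $\mathcal M$. Let $t$ be the time taken by $\mathcal A$ on $I(x)$. The history machine reaches the verdict of $\mathcal M$ within $O(t+\sigma^{O(1)})$ steps.

If it did so within $T-1$ steps, then $I(x)$ would be positive iff $\mathcal M$ accepts $x$, that is, iff $\mathcal A$ declares $I(x)$ negative. This is impossible, so $T=O(t+\sigma^{O(1)})$.
\end{proof}

\subsection{Constructing a Clock}\label{basic}

A \emph{small variable} holds an element of some $J_k$, an element of some $E_k$ with $k\ge2$, or an integer between $0$ and $\lambda+1$. We use a bounded number of small variables, and a closure starts with the values that they had when it was assigned. For now their values are simply part of the procedure names, which gives $\lambda^{O(1)}$ procedures.

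\subsubsection{Addressing}
For small variables $e\in E_k$ with $k\ge2$, and $(r,f)\in J_k$ with $k\ge1$, define
\begin{align*}
\m{Has}_k(r,f)&=[\rho_{k+1}:=\m{Load}_{k+1}(f_{k+1})]\cdots[\rho_n:=\m{Load}_n(f_n)]\,\m{ask}_k(r),\\
\m{Sub}_k(e)&=\bigwedge_{j\in e}\m{Has}_k(j),\\
\m{Load}_k(e)_r&=\bigvee_{f:\,(r,f)\in e}\ \bigwedge_{i>k}\m{Sub}_i(f_i).
\end{align*}

\begin{lem}\label{address}
$\m{Has}_k(j)$ is true iff $j\in\rho_k$, and $\m{Sub}_k(e)$ is true iff $e\subseteq\rho_k$. The closure $\m{Load}_k(e)$ sets $\rho_k$ to $e$.
\end{lem}
\begin{proof}
Use downward induction on $k$. The claim for $\m{Has}_k$ follows from those for $\m{Load}_i$ with $i>k$, and it gives the claim for $\m{Sub}_k$. The procedure $\m{Load}_k(e)_r$ is true at $(\rho_1,\dots,\rho_k,f')$ iff $(r,f)\in e$ for some $f\le f'$. Since $e$ is an upset, this means $(r,f')\in e$.
\end{proof}

\subsubsection{Set Variables}
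Let $G\subseteq R_1$. A \emph{set variable} on $G$ is an upset $U$ of $G\times K_1$. It is stored in the rows $G$ of $\rho_1$, and its cardinality is stored in a small variable. List $G\times K_1$ as $j_1,\dots,j_\mu$, as in Lemma~\ref{succ}.

\begin{lem}\label{setvar}
A program can branch on whether $j\in U$, can set $U$ to $\emptyset$, and can replace $U$ by its lexicographic successor, where the successor of the full set is $\emptyset$. The other rows and registers are left unchanged.
\end{lem}
\begin{proof}
Membership is tested by $\m{Has}_1(j)$. For non-membership, note that $j\notin U$ iff $U$ has at least $|U|$ elements other than $j$. This is tested by $\m{Count}(1,|U|)$, where $\m{Count}(a,0)=\m{true}$, and for $m>0$ we put $\m{Count}(\mu+1,m)=\m{false}$ and
\[
\m{Count}(a,m)=\m{Count}(a+1,m)\vee\bigl(j_a\ne j\wedge\m{Has}_1(j_a)\wedge\m{Count}(a+1,m-1)\bigr)\quad(a\le\mu).
\]
Given complementary tests $\m{Yes}$ and $\m{No}$, a branch is written $(\m{Yes}\wedge X)\vee(\m{No}\wedge Y)$. We can therefore run any deterministic routine on small variables that makes membership queries to $U$.

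Such a routine finds the index $a$ of Lemma~\ref{succ}, or finds that $U$ is full, and counts the elements of the successor. The successor is then assigned by the closure
\[
c_r=\bigvee_{u\le a,\ j_u=(r,f)}\Bigl(\bigl(u=a\vee\m{Has}_1(j_u)\bigr)\wedge\bigwedge_{i\ge2}\m{Sub}_i(f_i)\Bigr)\qquad(r\in G),
\]
with $c_r=\m{ask}_1(r)$ for $r\notin G$. It is correct by the argument used for $\m{Load}_k$. To assign $\emptyset$, take $c_r=\m{false}$ for $r\in G$.
\end{proof}

\begin{property}\label{clockA}
Every profile has a clock of length at least $D/(\lambda+1)$ and size $\lambda^{O(1)}$.
\end{property}
\begin{proof}
Some cardinality $m\in\{0,\dots,\lambda\}$ is shared by $T\ge D/(\lambda+1)$ upsets of $J_1$. List them in lexicographic order as $\kappa_{T-1},\dots,\kappa_0$. We treat $\rho_1$ as a set variable $U$ on $R_1$.

The procedure $\m{Top}_r$ sets $U$ to $\emptyset$, takes successors until $|U|=m$, and ends with $\m{ask}_1(r)$. The procedure $\m{Dec}_r$ records $m$ as the cardinality of $U$, takes at least one successor, continues until $|U|=m$ again, and ends with $\m{ask}_1(r)$. Neither loop changes $\rho_2,\dots,\rho_n$, so the two closures assign the required values.

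The procedures $\m{Zero}$ and $\m{Pos}$ run the same loop as $\m{Dec}_r$. We have $t=0$ exactly when this loop passes from the full set to $\emptyset$.
\end{proof}

\subsection{Constructing a Succinct Clock}

To reduce the size to $p^{O(1)}$, we move the small variables from the procedure names onto a tape. Put $Z_{n+1}=1$ and $Z_k=2^{\lfloor p_k/2\rfloor Z_{k+1}}$ for $2\le k\le n$.

\begin{lem}\label{tape}
Given $h\ge1$ disjoint pairs of rows of $\rho_1$, a program of size $p^{O(1)}$ can keep in them a cyclic binary tape with $hZ_2$ cells. It has order-one closures that initialise the tape, write the scanned cell and move the head, and it has tests for both values of the scanned cell. These work whatever the other rows and registers hold, and the closures leave the other rows unchanged.

Moreover, for every $c$ we have $Z_2\ge|J_2|^c$ once all $p_k$ exceed a constant depending on $c$ and $n$.
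\end{lem}
\begin{proof}
See Appendix~\ref{apptape}.
\end{proof}

\begin{lem}\label{ontape}
If all $p_k$ exceed a suitable constant, the constructions of Lemmas~\ref{address} and~\ref{setvar}, on intervals $G$ of rows, can be carried out by programs of size $p^{O(1)}$. They use $\lfloor p_1/10\rfloor$ further pairs of rows as a tape.
\end{lem}
\begin{proof}
The tape allows us to run a fixed Turing machine, with one procedure for each of its states. We start by initialising the tape and writing on it $p_1,\dots,p_n$ and the endpoints of the intervals. The machine then lists $J_n,\dots,J_2$ with their orders, by brute force, in space $|J_2|^{O(1)}$. An element of $E_k$ with $k\ge2$ is now a bit vector indexed by $J_k$. So every small variable takes $O(\log p_1+|J_2|)$ bits.

We list $G\times K_1$ in decreasing lexicographic order of these encodings, which meets the condition of Lemma~\ref{succ}. An index $a$ is represented by $j_a$ itself. The operations that we need on small variables are stepping through a poset, comparing, testing membership, taking components and counting. All of them take space $(\log p_1+|J_2|)^c$ for a fixed $c$. By Lemma~\ref{tape}, the tape is longer than this when all $p_k$ are large.

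A conjunction or disjunction over a poset becomes a loop on a small variable. A row number is moved from the tape into a procedure name by a decision tree, and in the other direction by straight-line code. Both have size $p^{O(1)}$.

It remains to see that the tape and the other data do not interfere. Tape updates change only the tape rows, and tape tests occur as conjuncts. The other assignments leave the tape rows unchanged. Finally, a closure of any order is evaluated with the value that $\rho_1$ had at the assignment, so it inherits the small variables.
\end{proof}

We cannot reserve rows for the tape permanently, since each row accounts for a factor $D^{1/p_1}$. Instead we split the clock into four digits and borrow the rows of three of them while working on the fourth.

\begin{property}\label{clockB}
There is a constant $C_n$ such that every profile with all $p_k\ge C_n$ has a clock of length at least $D/\lambda^4$ and size $p^{O(1)}$.
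\end{property}
\begin{proof}
Split $R_1$ into intervals $G_1,\dots,G_4$ whose sizes differ by at most one. Let $B_i$ be the largest number of upsets of $G_i\times K_1$ that share a cardinality, and let $m_i$ be the least cardinality attaining it. Number these upsets $B_i-1,\dots,0$ in lexicographic order. Let $\kappa_t$ be the union of the four upsets numbered by the digits of $t$ in the mixed radix $(B_1,\dots,B_4)$, with digit $1$ least significant. Different rows are incomparable, and $|G_i||K_1|+1\le\lambda$. Hence
\[ T=B_1B_2B_3B_4\ge D/\lambda^4. \]

A routine for digit $i$ may overwrite every row outside $G_i$. When $p_1\ge60$, these rows have room for the tape of Lemma~\ref{ontape} and for two more intervals of $|G_i|$ rows. We use the latter as set variables, identified with upsets of $G_i\times K_1$.

The routine first computes $m_i$. To compare the numbers of upsets of two cardinalities $m$ and $m'$, it runs the two set variables through the upsets of these cardinalities, advancing them in turn, and sees which is exhausted first. A loop over $m$ then finds $m_i$. The routine continues as in Property~\ref{clockA}, with $G_i$ and $m_i$ in place of $R_1$ and $m$.

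This gives tests $\m{Zero}_i$ and $\m{Pos}_i$ for digit $i$, and procedures $\m{Top}_{i,r}$ and $\m{Dec}_{i,r}$ for $r\in G_i$. Put $\m{Zero}=\bigwedge_i\m{Zero}_i$ and $\m{Pos}=\bigvee_i\m{Pos}_i$. For $r\in G_i$, put $\m{Top}_r=\m{Top}_{i,r}$ and
\[
\m{Dec}_r=\Bigl(\m{Dec}_{i,r}\wedge\bigwedge_{i'<i}\m{Zero}_{i'}\Bigr)\vee\Bigl(\m{ask}_1(r)\wedge\bigvee_{i'<i}\m{Pos}_{i'}\Bigr).
\]
Every subformula here, in every row of the closure, starts from the same value of $\rho_1$. So no routine sees the rows overwritten by another, and $\m{Dec}$ is subtraction of one in mixed radix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Apply Proposition~\ref{diag} to the clocks of Properties~\ref{clockA} and~\ref{clockB}. By Lemma~\ref{size}, both have size $(\log D)^{O(1)}$. Their lengths are at least $D/(\log D)^{1+o(1)}$ and $D/(\log D)^{4+o(1)}$ respectively. The stated bounds follow once $D$ is large, which excludes only finitely many profiles.
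\end{proof}

\section{Applications}\label{apps}

\subsection{The Size of Automata}

\begin{thm}
For every instance, $\Pre(\CI)$ is accepted by a nondeterministic automaton with $D+(N\log D)^{O(1)}$ states.

Conversely, every profile has an instance of size $(\log D)^{O(1)}$ for which every nondeterministic automaton needs $T$ states and every alternating one needs $\log T$ states, where $T\ge D/(\lambda+1)$. If all $p_k\ge C_n$, the same holds with size $p^{O(1)}$ and $T\ge D/\lambda^4$.
\end{thm}
\begin{proof}
For the upper bound, take as states sets $X$ of order-$k$ states of $A_*$. Such a set is final if all its members are. For $k\ge2$ and $e\in E_k$, add a transition from $X$ to the single state $e$, labelled by $\{(q,e,f)\mid(q,f)\in X\}$. For $k=1$, add an $a$-transition from $X$ to $e$ if every member of $X$ has one. Then $X$ accepts a sequence iff all its members do. For the ``if'' direction, by~\eqref{acc} we can always take $e$ to be the type of the remaining sequence.

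Start from the singletons $\{q\}$. The order-$k$ states needed are the members of $E_k$ and the labels of order-$(k+1)$ transitions. Apart from the members of $E_1$, there are $N\lambda^{O(1)}$ of these.

For the lower bound, take a clock of length $T$. Add the procedures $X=[\rho_1:=\m{Top}]\m{Zero}$ and $Y=[\rho_1:=\m{Dec}]\m{Zero}$, and apply Lemma~\ref{compile}. The marked word $\hat Y^t\hat X\bot$ has type $\kappa_{(T-1-t)\bmod T}$. Hence
\[ \conf{\m{run},[\cdots[\m{Zero}\,\hat Y^t\hat X]\cdots]}\in\Pre(\emptyset)\iff t\equiv T-1\pmod T. \]
A nondeterministic run for $t=T-1$ reads the $1$-store along a single path of order-one states. If fewer than $T$ states occur, we can cut out a loop and accept a smaller $t$, which is impossible. In an alternating automaton, the sets of order-one states accepting $\hat Y^t\hat X$ must be distinct for $0\le t<T$.
\end{proof}

\subsection{Reachability Games}

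In a reachability game each control state belongs to Eloise or to Abelard, and the owner chooses the move. Eloise wins on reaching a regular target or when Abelard cannot move. Hague and Ong~\cite[Section~4.2]{HO} express her winning region as a set $\Pre$, by merging Abelard's moves into one command and adding his undefined configurations to the target. We define the profiles of a game to be those of this instance.

\begin{cor}
Eloise's winning region can be computed in time $D\cdot(N\log D)^{O(1)}$. The lower bounds of Theorem~\ref{lower} hold for deciding the winner, with $p+3$ control states.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{upper}. For the second, give all the states in Lemma~\ref{compile} to Eloise. At a conjunction she moves to one new state of Abelard, who chooses a conjunct. This creates no exits, and Proposition~\ref{diag} goes through unchanged.
\end{proof}

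\subsection{Collapsible Systems}

We use annotated stores, as in~\cite{BCHS}, with annotations of order at least two and no undefined configurations in the target. A symbol may carry an annotation of order $k$, which is a sequence of $(k-1)$-stores. A push may annotate the new symbol with the current $s_k$, and rewriting a symbol keeps its annotation. The operation $\mathit{collapse}_k$ replaces the top $k$-store by the order-$k$ annotation of the top symbol. An order-one transition of an automaton may name a set of order-$k$ states that must accept the annotation. These states, and the control states entered by $\mathit{collapse}_k$, now also count as exits of order $k$.

\begin{prop}
For alternating collapsible systems, an automaton for $\Pre(\CI)$ can still be constructed in time $D\cdot(N\log D)^{O(1)}$.
\end{prop}
\begin{proof}
Give tables one more argument $g\in E_2\cup\dots\cup E_n$, ordered by inclusion, which describes the annotation of the top symbol. An annotation $u$ of order $k$ has type $\tau_k(u)$, and a missing annotation has type $\emptyset$. The definition of $\tau_k$ uses this type for the top symbol.

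Add an atom that acts like $\m{pop}_k(r)$ with the annotation in place of $s_k$, and is false if there is no annotation of order $k$. It expresses both collapse and the new requirements of $A_0$. In $\Phi$ it is evaluated as $[(r,e_{k+1},\dots,e_n)\in g]$. A newly pushed symbol gets $g=e_k$ if it is annotated at order $k$, and $g=\emptyset$ if it is not annotated. Everywhere else, including inside $\nx_k$, the argument $g$ is passed on unchanged.

In Appendix~\ref{appsound}, let $V^*$ also quantify over the annotations $u$ with $g\lhd u$, where $\emptyset$ is related to every annotation and to a missing one. Both directions then have one more case, identical to that of $\m{pop}_k$. The order-one transitions of $A_*$ carry $g$ as their requirement on the annotation. The table grows by a factor of at most $n\lambda$, so the proof of Property~\ref{time} applies.
\end{proof}

Theorem~\ref{lower} uses no annotations, so this bound is tight as well.

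\section{Conclusion}\label{concl}

Backwards reachability for order-$n$ APDSs takes time $D$, up to factors polynomial in $\log D$ and the input size. The same number governs reachability games, collapsible systems and the size of nondeterministic automata for $\Pre$.

Some questions remain. We have not determined the exact power of $\log D$, and our succinct instances need every $p_k$ to exceed a constant. The bounds match in terms of exits. In terms of the total number $z$ of control states, with empty target, they place the complexity between the values of $D$ for $p=z-2$ and for $p=z$. The lower bound concerns deterministic algorithms. Finally, we do not know the corresponding exact bounds for non-alternating systems or for parity games.

\appendix

\section{The Size of the Lattices}\label{appsize}

\begin{proof}[Proof of Lemma~\ref{size}]
Clearly $\log|E_k|\le|J_k|$, with equality for $k=n$. We show by downward induction on $k$ that $|J_k|\le(\log|E_k|)^{1+o(1)}$. This implies in particular that $|J_k|=O((\log|E_k|)^2)$.

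Let $k<n$, and give $(r,f)\in J_k$ the rank $\sum_{i>k}|f_i|$. There are at most $1+\sum_{i>k}|J_i|\le n|J_{k+1}|$ ranks. The elements of one rank form an antichain, and distinct subsets of an antichain generate distinct upsets. Hence
\[ \log|E_k|\ge\frac{|J_k|}{n|J_{k+1}|}. \]
By induction, $|J_{k+1}|=O((\log|E_{k+1}|)^2)=O((\log|J_k|)^2)$, and the claim follows.

Write $D_n$ for the value of $D$ at order $n$ and profile $(p,\dots,p)$. Kleitman~\cite{Kle} proved that $\log M(p)\sim\binom p{\lfloor p/2\rfloor}$. Hence $\log D_2=p\log M(p)\sim\sqrt{2p/\pi}\,2^p$. For $n\ge3$ we have $|E_2|=D_{n-1}$ and $\lambda=|J_2||E_2|=D_{n-1}^{1+o(1)}$. So $\log D_n=D_{n-1}^{1+o(1)}$, and~\eqref{asym} follows by induction on $n$.
\end{proof}

\section{Soundness and Completeness of the Table}\label{appsound}

We prove Property~\ref{types}. Let $S$ be the set of configurations $\conf{q,a:s_1:\dots:s_n}$ such that $W(q,a,\tau_1(s_1),\dots,\tau_n(s_n))=1$.

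\subsection{Soundness}

We show that $S\subseteq\Win$. For $e\in E_k$ and a sequence $s$ of $(k-1)$-stores, define $e\lhd s$ by downward induction on $k$. It holds if, for all $(r,f_{k+1},\dots,f_n)\in e$ and all $t_{k+1},\dots,t_n$ with $f_i\lhd t_i$, either
\begin{enumerate}[$\bullet$]
\item $s=\varepsilon$ and $r\in F_k$, or
\item $s\ne\varepsilon$ and $\conf{r,s:t_{k+1}:\dots:t_n}\in\Win$.
\end{enumerate}
If $e'\subseteq e$ and $e\lhd s$, then $e'\lhd s$.

Let $V^*(q,a,e)=1$ iff $\conf{q,a:s_1:\dots:s_n}\in\Win$ for all $s_1,\dots,s_n$ with $e_i\lhd s_i$. By the last remark, $V^*$ is monotone. Directly from the definitions,
\begin{equation}\label{star}
e_i\lhd s_i\text{ for all }i\le k\quad\Longrightarrow\quad\nx^{V^*}_k(c,e)\lhd(c:s_1:\dots:s_{k-1})s_k.
\end{equation}

Suppose that $\Phi(V^*)(q,a,e)=1$ and $e_i\lhd s_i$ for all $i$. Every atom that is true in this evaluation is also true at $a:s_1:\dots:s_n$ with respect to $\Win$. For $\m{go}$ this is the definition of $V^*$, and for $\m{pop}_k$ it is the definition of $\lhd$. For $\m{push}_k$ it follows from~\eqref{star} and the definition of $V^*$. Since $\varphi(q,a)$ is positive, the configuration lies in $\Win$. Hence $\Phi(V^*)\le V^*$, and so $W\le V^*$.

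Next, $\tau_k(s)\lhd s$ for all $k$ and $s$, by induction on the number of symbols in $s$. For $s=\varepsilon$ this is immediate. Otherwise it follows from~\eqref{star} and $\nx^W_k\subseteq\nx^{V^*}_k$. Together with $W\le V^*$, this gives $S\subseteq\Win$.

\subsection{Completeness}

We show that $\Win\subseteq S$. Fix a store $a:s_1:\dots:s_n$ and put $e_i=\tau_i(s_i)$. We claim that each atom has the same value in $\Phi(W)(q,a,e)$ as when it is read as ``leads into $S$''.

For $\m{go}$ this is immediate. For $\m{push}_k(c,q',b)$, the new $k$th component has type $\nx^W_k(c,e)$ and the other components are unchanged. For $\m{pop}_k(r)$ with $s_k=\varepsilon$, both values are $[r\in F_k]$. If instead $s_k=(c:s'_1:\dots:s'_{k-1})s'_k$, then
\[
(r,e_{k+1},\dots,e_n)\in\tau_k(s_k)\iff W(r,c,\tau_1(s'_1),\dots,\tau_k(s'_k),e_{k+1},\dots,e_n)=1,
\]
and the right-hand side says that the pop leads into $S$.

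Since $W=\Phi(W)$, the set $S$ is closed under the rule defining $\Win$. Hence $\Win\subseteq S$.\qed

\section{Proofs for the Lower Bound}

\subsection{Proof of Lemma~\ref{history}}\label{apphistory}

A history machine can manipulate immutable binary trees at constant cost per operation. The empty tree is $0$, which is available in a variable that is never assigned. To form a pair, copy its components into $x_1$ and $x_2$ and execute $x_i:=\m{now}$ for some $i>2$. The resulting time stamp is non-zero. At any later time, the components are recovered from it as $x_1@x_i$ and $x_2@x_i$.

Represent an integer by its sign and its list of bits. Represent the memory of $\mathcal M$ by a binary trie indexed by addresses. Addition, subtraction and comparison take a number of steps linear in the lengths of the operands. Reading a cell follows the path of its address. Writing a cell follows that path, saves it in a list, and rebuilds it from the bottom, sharing all other subtrees.

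Thus each instruction of $\mathcal M$ is simulated, using a bounded number of variables, in a number of steps proportional to its logarithmic cost. A straight-line prefix of length $O(|x|)$ builds the input as a list.\qed

\subsection{Proof of Lemma~\ref{tape}}\label{apptape}

We store bit strings in all the registers. At order $k$ we use $h$ pairs of rows $(u_{a,0},u_{a,1})$, for $a<h$. For $k=1$ these are the given pairs. For $k\ge2$ we take $h=\lfloor p_k/2\rfloor$ and $u_{a,b}=2a+b$.

By downward induction on $k$, say that $\rho_k$ \emph{holds} a string $v\in\{0,1\}^{hZ_{k+1}}$ if
\[ (u_{a,b},f)\in\rho_k\iff v_{ih+a}=b \]
for all $a<h$, all $b\in\{0,1\}$, all $i<Z_{k+1}$, and all $f\in K_k$ whose first component holds the binary expansion of $i$. For $k=n$ the condition on $f$ is void. For $k\ge2$, the strings at order $k$ are the binary expansions of the numbers below $Z_k$, with $v_0$ least significant.

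We construct, by downward induction on $k$, closures that reset $v$ to $0$ and that increment and decrement it cyclically, together with tests for $v=0$ and $v\neq0$. They will be correct whatever the other rows and registers hold. In every closure, a row $r$ outside the chosen pairs has $c_r=\m{ask}_k(r)$.

Represent a position $\pi=ih+a$ by putting $a$ in the procedure name and letting $\rho_{k+1}$ hold $i$. For $k=n$ only $a$ is needed. By induction we can reset $\pi$, change it by $\pm1$ cyclically, and test both $\pi=0$ and $\pi\ne0$, all without changing $\rho_k$. The formula $\m{Bit}_b=\m{ask}_k(u_{a,b})$ tests whether $v_\pi=b$. Define
\begin{align*}
\m{All}_b&=(\pi=0)\vee\bigl(\pi\ne0\wedge[\pi:=\pi-1](\m{Bit}_b\wedge\m{All}_b)\bigr),\\
\m{Some}_b&=\pi\ne0\wedge[\pi:=\pi-1](\m{Bit}_b\vee\m{Some}_b).
\end{align*}
By induction on $\pi$, these say that all, respectively some, of the bits below position $\pi$ equal $b$.

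When row $u_{a,b}$ of a closure is evaluated at an argument $f$ whose first component holds $i$, the current position is $ih+a$. So the following choices for that row are correct.
\[
\begin{array}{ll}
\text{reset:}&\m{true}\text{ if }b=0,\ \m{false}\text{ if }b=1,\\[2pt]
\text{decrement:}&(\m{All}_0\wedge\m{Bit}_{1-b})\vee(\m{Some}_1\wedge\m{Bit}_b),\\[2pt]
\text{increment:}&(\m{All}_1\wedge\m{Bit}_{1-b})\vee(\m{Some}_0\wedge\m{Bit}_b).
\end{array}
\]
To test $v=0$ or $v\ne0$, reset $\pi$ and decrement it to reach the last position. Then evaluate $\m{Bit}_0\wedge\m{All}_0$ or $\m{Bit}_1\vee\m{Some}_1$ respectively. This completes the induction.

At order one, regard $v$ as a cyclic tape whose scanned cell is $v_0$. The reset closure initialises it. The head is moved by the closure whose row $u_{a,b}$ is $[\pi:=\pi\pm1]\m{Bit}_b$. The bit $b'$ is written by the closure whose row $u_{a,b}$ is
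\[ (\pi=0\wedge b=b')\vee(\pi\ne0\wedge\m{Bit}_b). \]
The scanned cell is tested by $[\pi:=0]\m{Bit}_b$. Each order contributes $p^{O(1)}$ equations.

Finally, let $c\ge2$ and suppose that all $p_k$ are large. We show that $Z_k\ge|J_k|^c$ for $k=n,\dots,2$. For $k=n$ this says $2^{\lfloor p_n/2\rfloor}\ge p_n^c$. For $k<n$ we have $\log|J_k|\le\log p_k+n|J_{k+1}|$ and $|J_{k+1}|\ge p_{k+1}$. Hence, by induction,
\[
\log Z_k\ge\lfloor p_k/2\rfloor\,|J_{k+1}|^c\ge c\bigl(\log p_k+n|J_{k+1}|\bigr)\ge c\log|J_k|,
\]
as required.\qed

\end{document}
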